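\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\bd}{\partial}

\title{Every Kempe coloring with five colors gives a rooted $K_5$ minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Kempe coloring is a proper coloring in which any two color classes induce a connected subgraph. Kriesell conjectured that in a Kempe coloring with $k$ colors, any $k$ vertices of distinct colors are the roots of a $K_k$ minor. This is known for $k\le 4$ and fails for large $k$. We prove the first open case, $k=5$, in a form that allows two Kempe chains to miss the roots. The same method shows that in a graph which is generically rigid in $\mathbb{R}^4$, any five vertices are the roots of a $K_5$ minor. The analogous statement is false in every higher dimension.
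\end{abstract}

\section{Introduction and main result}

Hadwiger's conjecture asks whether every graph of chromatic number $k$ has a $K_k$ minor. A natural test case is provided by the graphs that have only one $k$-coloring, up to renaming the colors. In such a coloring any two color classes induce a connected subgraph, since otherwise we could exchange the two colors on one component. A proper coloring with this connectivity property is called a \emph{Kempe coloring}.

Kriesell~\cite{Kriesell} proved that for $k\le 10$, a graph that has a Kempe coloring with $k$ colors contains $K_k$ as a minor. He also proposed that the position of this minor can be prescribed. Given a set $X$ of $k$ vertices, a \emph{$K_k$ minor rooted in $X$} consists of $k$ pairwise disjoint and pairwise adjacent connected sets, each containing one vertex of $X$.

\begin{conjecture}[Kriesell~\cite{Kriesell}]\label{conj:kriesell}
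Suppose that $G$ has a Kempe coloring with $k$ colors and that $X$ consists of one vertex of each color. Then $G$ has a $K_k$ minor rooted in $X$.
\end{conjecture}

The conjecture holds for $k\le 4$. Kriesell and Mohr~\cite{KM} derive this from the description of rooted $K_4$ minors by Fabila-Monroy and Wood~\cite{FW}. On the other hand, Bonamy, Heinrich, Legrand-Duchesne, and Narboni~\cite{BHLN} showed that for large $k$, even an unrooted $K_k$ minor need not exist. The problem is therefore to decide for which $k$ the statement is true. For $k=5$, Kriesell and Mohr~\cite{KM} proved it when $G[X]$ is connected and left the general case open. We settle this case.

\begin{theorem}\label{thm:main}
Suppose that $G$ has a Kempe coloring with five colors and that $X$ consists of one vertex of each color. Then $G$ has a $K_5$ minor rooted in $X$.
\end{theorem}

Holroyd~\cite{Holroyd} conjectured that if a set of vertices sees all colors in every $k$-coloring of a $k$-chromatic graph, then it meets all branch sets of some $K_k$ minor. Martinsson and Steiner~\cite{MS} proved this for $k=4$. Theorem~\ref{thm:main} gives the case $k=5$ for uniquely colorable graphs.

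To explain the proof, note that a Kempe coloring with five colors forces an $n$-vertex graph to have at least $4n-10$ edges. This is exactly the threshold in the following recent result.

\begin{theorem}[Dvo\v{r}\'ak~\cite{Dvorak}]\label{thm:D-conn}
In a $5$-connected graph with $n$ vertices and at least $4n-10$ edges, any five vertices are the roots of a $K_5$ minor.
\end{theorem}

However, our graphs need not be $5$-connected; every $4$-tree has a Kempe coloring with five colors. Dvo\v{r}\'ak actually proves a stronger statement, which permits cuts of size at most four provided that the parts they separate from the roots are sparse. This does not apply directly either, since in a Kempe coloring such a part can be dense.

We remove these parts using the method of Dvo\v{r}\'ak, Norin, and Rahman~\cite{DNR}, who developed it to $6$-color the graphs with no $K_7^{=}$ minor. They replace a fragment behind a small cut by a rooted minor on its boundary, and then show that their sparsity condition survives. We make the same kind of replacement, but choose the minor so that the \emph{coloring} survives. The density bound can then be recovered from the coloring after each step. The resulting proofs are short, because the difficult work is contained in Dvo\v{r}\'ak's theorem.

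The argument has some room to spare. An \emph{$\{i,j\}$-chain} of a proper coloring is a component of the subgraph induced by the colors $i$ and $j$. A chain may be a single vertex, and chains for different pairs of colors are regarded as different. A chain is \emph{stray} if it contains no vertex of $X$.

\begin{theorem}\label{thm:stray}
Let $G$ be properly colored with the colors $1,\ldots,5$, and let $X=\{x_1,\ldots,x_5\}$, where $x_i$ has color $i$. Suppose that $x_i$ and $x_j$ belong to the same $\{i,j\}$-chain whenever $i\neq j$. If at most two chains are stray, then $G$ has a $K_5$ minor rooted in $X$.
\end{theorem}

Theorem~\ref{thm:main} is the case with no stray chains. Whether the bound on the number of stray chains can be dropped altogether is a question of Kriesell and Mohr~\cite{KM}, which we do not resolve.

Colorings are not the only structure that survives the reduction. Generic rigidity does too, and this gives a second strengthening of Theorem~\ref{thm:main}.

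\begin{theorem}\label{thm:rigid}
Let $d$ be a positive integer. The following statement is true if and only if $d\le 4$: in every graph that is generically rigid in $\mathbb{R}^d$, any $d+1$ vertices are the roots of a $K_{d+1}$ minor.
\end{theorem}

This is a rooted counterpart of a theorem of Nevo~\cite{Nevo}, who showed that for $2\le d\le 4$, a generic stress in $\mathbb{R}^d$ forces a $K_{d+2}$ minor. It also indicates where our approach stops. A Kempe coloring with six colors makes a graph rigid in $\mathbb{R}^5$, but this alone does not give a rooted $K_6$ minor. Conjecture~\ref{conj:kriesell} remains open for $k=6$, although Corollary~\ref{cor:core} covers some further cases for every $k$.

The paper is organized as follows. Section~\ref{sec:prelim} contains the definitions and the results we quote. In Section~\ref{sec:redu} we find the fragment to be replaced. In Section~\ref{sec:density} we bound densities in terms of chains and carry out the replacement. Theorems~\ref{thm:main} and~\ref{thm:stray} are proved in Section~\ref{sec:kempe}, and Theorem~\ref{thm:rigid} in Section~\ref{sec:rigid}.

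\subsection{AI usage}

This paper was written by an AI system. The proofs do not rely on any computation.

\section{Preliminaries}\label{sec:prelim}

All graphs are finite and simple, and we largely use the terminology of~\cite{DNR}. A \emph{$k$-rooted graph} is a graph $G$ with a distinguished set $X_G$ of $k$ vertices, called \emph{roots}.

A graph $F$ with vertex set $X_G$ is a \emph{rooted minor} of $G$ if there are pairwise disjoint connected sets $B_x\ni x$, for $x\in X_G$, such that $G$ has an edge between $B_x$ and $B_y$ whenever $xy\in E(F)$. More generally, a rooted graph with the same roots as $G$ is a rooted minor of $G$ if it can be obtained by deleting edges, deleting non-root vertices, and contracting edges with a non-root end. This relation is transitive.

Let $M_G$ be the graph on $X_G$ whose edges are the non-adjacent pairs of roots. The clique on $X_G$ is a rooted minor of $G$ if and only if $M_G$ is.

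A \emph{fragment} is a non-empty set $Y\subseteq V(G)\setminus X_G$. Its \emph{boundary} $\bd Y$ consists of the vertices outside $Y$ that have a neighbor in $Y$. We write $R_Y$ for the graph $G[Y\cup\bd Y]$ with the root set $\bd Y$. The \emph{$4$-density} of $Y$ is
\[
\rho_4(Y)=|\{e\in E(G): e\text{ has an end in }Y\}|-4|Y|.
\]
We let $\rho_4(G)$ be the value of this expression for $Y=V(G)\setminus X_G$, so that $\rho_4(R_Y)=\rho_4(Y)$. A $k$-rooted graph is \emph{$4$-light} if $\rho_4(Y)\le 0$ for every fragment $Y$ with $|\bd Y|<k$.

\begin{observation}\label{obs:replace}
Let $Y$ be a fragment of a rooted graph $G$. If a graph $F$ on $\bd Y$ is a rooted minor of $R_Y$, then $(G-Y)\cup F$ is a rooted minor of $G$.
\end{observation}

We need two density results. The first lists the parts of the main theorem of~\cite{Dvorak} that we use.

\begin{theorem}[{Dvo\v{r}\'ak~\cite[Theorem 4]{Dvorak}}]\label{thm:D5}
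Let $G$ be a $4$-light $5$-rooted graph and let $F$ be a graph on $X_G$ with $m$ edges. Then $F$ is a rooted minor of $G$ in each of the following cases:
\begin{itemize}
\item[(i)] $\rho_4(G)\ge m$;
\item[(ii)] $\rho_4(G)\ge 5$ and $m\le 8$;
\item[(iii)] $\rho_4(G)\ge 7$.
\end{itemize}
\end{theorem}

\begin{theorem}[{Dvo\v{r}\'ak~\cite[Corollary 13]{Dvorak}}]\label{thm:D4}
Let $G$ be a $4$-light $k$-rooted graph with $k\le 4$ and $\rho_4(G)\ge 1$. Then every graph on $X_G$ with at most five edges is a rooted minor of $G$. If $\rho_4(G)\ge 2$, then so is the clique on $X_G$.
\end{theorem}

The last quoted result is needed only when stray chains are present. In particular, Theorem~\ref{thm:main} does not depend on it.

\begin{theorem}[Kriesell and Mohr~\cite{KM}]\label{thm:KM}
Let $G$ be a properly colored $5$-rooted graph whose roots have distinct colors, and let $F$ be a graph on $X_G$ with at most six edges. If the ends of each edge of $F$ belong to a common chain, then $F$ is a rooted minor of $G$.
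\end{theorem}

\section{Reducible $(\le\!4)$-fragments}\label{sec:redu}

We call a fragment $Y$ \emph{reducible} if $|\bd Y|\le 4$, $\rho_4(Y)\ge 1$, and a graph $F$ on $\bd Y$ is a rooted minor of $R_Y$ whenever
\begin{equation}\label{eq:redu}
|E(F)|\le 5\qquad\text{or}\qquad \rho_4(Y)\ge 2.
\end{equation}
This differs from the notion of the same name in~\cite{DNR}. There the fragments to be replaced are sparse, while here they are dense.

\begin{lemma}\label{lem:exists}
Every $5$-rooted graph that is not $4$-light has a reducible fragment.
\end{lemma}
\begin{proof}
Choose an inclusionwise-minimal fragment $Y$ with $|\bd Y|\le 4$ and $\rho_4(Y)\ge 1$. A fragment $Y'$ of $R_Y$ is a subset of $Y$, and it has the same boundary and the same $4$-density in $R_Y$ as in the whole graph. If $|\bd Y'|<|\bd Y|$, then $Y'\neq Y$, and so $\rho_4(Y')\le 0$ by the choice of $Y$. Thus $R_Y$ is $4$-light, and Theorem~\ref{thm:D4} shows that $Y$ is reducible.
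\end{proof}

\section{Density and stray chains}\label{sec:density}

Let $G$ be a $5$-rooted graph with roots $x_1,\ldots,x_5$. A proper coloring $\varphi:V(G)\to\{1,\ldots,5\}$ is \emph{linked} if $\varphi(x_i)=i$ for each $i$, and $x_i$ and $x_j$ belong to the same $\{i,j\}$-chain whenever $i\neq j$. Let $q_{ij}$ be the number of stray $\{i,j\}$-chains, and let $q(\varphi)$ be the sum of these ten numbers.

We start by counting the edges of the whole graph.

\begin{lemma}\label{lem:global}
If $\varphi$ is a linked coloring of $G$, then $\rho_4(G)\ge |E(M_G)|-q(\varphi)$.
\end{lemma}
\begin{proof}
Let $n=|V(G)|$ and let $n_i$ be the number of vertices of color $i$. The subgraph induced by the colors $i$ and $j$ has exactly $1+q_{ij}$ components, and hence at least $n_i+n_j-1-q_{ij}$ edges. Each color belongs to four pairs, so summing over all pairs gives $|E(G)|\ge 4n-10-q(\varphi)$. Exactly $10-|E(M_G)|$ edges join two roots. Therefore
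\[
\rho_4(G)\ge \bigl(4n-10-q(\varphi)\bigr)-\bigl(10-|E(M_G)|\bigr)-4(n-5)=|E(M_G)|-q(\varphi).\qedhere
\]
\end{proof}

A similar count applies to a fragment $Y$. A \emph{passage} through $Y$ is a path that uses only two colors, joins two distinct vertices of $\bd Y$, and has a non-empty interior contained in $Y$. Let $F_Y$ be the graph on $\bd Y$ in which two vertices are adjacent if they are the ends of a passage.

\begin{lemma}\label{lem:local}
Let $\varphi$ be a linked coloring of $G$, and let $Y$ be a fragment whose boundary vertices have pairwise distinct colors. Then $|E(F_Y)|\le \rho_4(Y)+q(\varphi)$.
\end{lemma}
\begin{proof}
Fix two colors $i$ and $j$. Let $y_i$ and $y_j$ be the numbers of vertices of $Y$ with these colors, and let $b\le 2$ be the number of vertices of $\bd Y$ with one of these colors. Let $J$ be the graph formed by these $y_i+y_j+b$ vertices and by those edges between them that have an end in $Y$. Put $f_{ij}=1$ if $F_Y$ has an edge whose ends have the colors $i$ and $j$, and $f_{ij}=0$ otherwise.

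At most $b-f_{ij}$ components of $J$ meet $\bd Y$. Every other component is an $\{i,j\}$-chain of $G$ contained in $Y$, and so it is stray. Hence $J$ has at most $b-f_{ij}+q_{ij}$ components, and
\[
|E(J)|\ge y_i+y_j+f_{ij}-q_{ij}.
\]
Each edge with an end in $Y$ belongs to $J$ for exactly one pair of colors. Summing over the ten pairs, we see that there are at least $4|Y|+|E(F_Y)|-q(\varphi)$ such edges.
\end{proof}

We can now remove a reducible fragment without damaging the coloring.

\begin{lemma}\label{lem:reduce}
Let $\varphi$ be a linked coloring of $G$ with $q(\varphi)\le 2$. If $G$ is not $4$-light, then $G$ has a rooted minor $G'$ with fewer vertices that has a linked coloring $\varphi'$ with $q(\varphi')\le q(\varphi)$.
\end{lemma}
\begin{proof}
Let $Y$ be a reducible fragment, which exists by Lemma~\ref{lem:exists}. We define a graph $F$ on $\bd Y$ as follows.
\begin{itemize}
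\item[(a)] Suppose that $\bd Y$ consists of four vertices of distinct colors. Let $F=F_Y$. If $\rho_4(Y)=1$, then $F$ has at most three edges by Lemma~\ref{lem:local}.
\item[(b)] Otherwise, at most three colors appear on $\bd Y$. For each of them, choose a representative in $\bd Y$ of that color, taking the root of that color if it belongs to $\bd Y$. Let $F$ consist of a clique on the representatives, together with an edge from each other vertex of $\bd Y$ to the representative of its color. Since $|\bd Y|\le 4$, the graph $F$ has at most four edges.
\end{itemize}
In both cases \eqref{eq:redu} holds, and so $(G-Y)\cup F$ is a rooted minor of $G$ by Observation~\ref{obs:replace}.

Let $G'$ be obtained from $(G-Y)\cup F$ by contracting the edges of $F$ whose ends have the same color. Each such edge has a non-root end, since $G$ has only one root of each color. Thus $G'$ is a rooted minor of $G$ with fewer vertices, and $\varphi$ induces a proper coloring $\varphi'$ of $G'$. For $u\in V(G)\setminus Y$, let $\pi(u)$ be the corresponding vertex of $G'$. We claim the following.
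\begin{quote}
$(\dagger)$ If $u,v\in V(G)\setminus Y$ belong to the same $\{i,j\}$-chain of $\varphi$, then $\pi(u)$ and $\pi(v)$ belong to the same $\{i,j\}$-chain of $\varphi'$.
\end{quote}
Indeed, a path from $u$ to $v$ in the colors $i$ and $j$ splits into edges of $G-Y$ and passages through $Y$. In case (a), the ends of each passage are adjacent in $F$. In case (b), the images of any two vertices of $\bd Y$ are equal or adjacent in $G'$. In either case, we obtain a walk from $\pi(u)$ to $\pi(v)$ in the colors $i$ and $j$.

Applying $(\dagger)$ to the roots shows that $\varphi'$ is linked. Next, for each stray $\{i,j\}$-chain $C'$ of $\varphi'$, choose a vertex $u$ with $\pi(u)\in V(C')$, and let $C$ be the $\{i,j\}$-chain of $\varphi$ containing $u$. By $(\dagger)$, the chain $C$ is stray, and different chains $C'$ give different chains $C$. Hence $q(\varphi')\le q(\varphi)$.
\end{proof}

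\section{Rooted minors from Kempe chains}\label{sec:kempe}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:stray}]
Regard $G$ as a $5$-rooted graph with $X_G=X$. It has a linked coloring $\varphi$ with $q(\varphi)\le 2$, and in the setting of Theorem~\ref{thm:main} we have $q(\varphi)=0$.

Apply Lemma~\ref{lem:reduce} as long as possible. This replaces $G$ by a rooted minor and does not increase $q(\varphi)$, so we can assume that $G$ is $4$-light. Let $m=|E(M_G)|$. By Lemma~\ref{lem:global},
\[
\rho_4(G)\ge m-q(\varphi).
\]
It suffices to show that $M_G$ is a rooted minor of $G$. If $q(\varphi)=0$, this follows from Theorem~\ref{thm:D5}(i), which proves Theorem~\ref{thm:main}.

In general we have $\rho_4(G)\ge m-2$. If $m\ge 9$, then $\rho_4(G)\ge 7$ and Theorem~\ref{thm:D5}(iii) applies. If $m\in\{7,8\}$, then $\rho_4(G)\ge 5$ and Theorem~\ref{thm:D5}(ii) applies. If $m\le 6$, then Theorem~\ref{thm:KM} applies, since $\varphi$ is linked.
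\end{proof}

Allowing stray chains lets us go slightly beyond uniquely colorable graphs.

\begin{corollary}
Let $G$ be a $5$-colorable graph with at most three $5$-colorings up to renaming the colors. If a set $X$ of five vertices receives five distinct colors in each of them, then $G$ has a $K_5$ minor rooted in $X$.
\end{corollary}
\begin{proof}
Write $X=\{x_1,\ldots,x_5\}$ and fix a $5$-coloring $\varphi$ with $\varphi(x_i)=i$. It is linked, since otherwise exchanging the colors on one chain would give two vertices of $X$ the same color.

Exchanging the colors on a stray chain gives a new coloring, and the chain can be recovered from this coloring. All colorings obtained in this way agree with $\varphi$ on $X$, so none of them is a renaming of $\varphi$ or of another one. Hence $q(\varphi)\le 2$, and Theorem~\ref{thm:stray} applies.
\end{proof}

We also obtain some cases of Conjecture~\ref{conj:kriesell} with more colors. The \emph{$2$-core} of a graph is what remains after repeatedly deleting vertices of degree at most one. Our treatment of these vertices follows the treatment of pendant edges in~\cite{KM}.

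\begin{corollary}\label{cor:core}
Conjecture~\ref{conj:kriesell} holds whenever each component of the $2$-core of the complement of $G[X]$ has at most five vertices. In particular, it holds for $k=6$ if some vertex of $X$ has at least four neighbors in $X$.
\end{corollary}
\begin{proof}
Let $X_G=X$. We use induction on $k$, the case $k=1$ being trivial.

Suppose first that a root $x$ has degree at most one in $M_G$. If $x$ has a neighbor $y$ in $M_G$, take a path $P$ from $x$ to $y$ that uses only their two colors. Contract $P-x$ to $y$, and delete the edges that now join $y$ to vertices of its own color. Whether or not $y$ exists, delete all remaining vertices of the color of $x$ other than $x$ itself, and call the result $G'$.

In $G'$, the root $x$ is adjacent to all other roots. The graph $G'-x$ has a Kempe coloring with $k-1$ colors, because identifying vertices of one color and adding edges cannot disconnect the union of two classes. Moreover, $M_{G'-x}$ is a subgraph of $M_G-x$. Hence the induction hypothesis applies to $G'-x$, and adding the branch set $\{x\}$ gives the required minor.

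Otherwise, $M_G$ is its own $2$-core. For each component of $M_G$, apply Theorem~\ref{thm:main} to the subgraph induced by the colors of its vertices. If there are fewer than five such colors, first add universal vertices as new roots with new colors, and afterwards discard their branch sets. The resulting minors use disjoint sets of colors, and roots in different components of $M_G$ are adjacent. Together they form a $K_k$ minor rooted in $X$.
\end{proof}

\section{Rooted minors in rigid graphs}\label{sec:rigid}

Let $G$ be a graph with $n\ge d+1$ vertices and let $p:V(G)\to\mathbb{R}^d$. A \emph{motion} is a map $w:V(G)\to\mathbb{R}^d$ such that
\begin{equation}\label{eq:motion}
\langle p(u)-p(v),\,w(u)-w(v)\rangle=0\qquad\text{for every } uv\in E(G).
\end{equation}
It is \emph{trivial} if $w(v)=Ap(v)+b$ for a skew-symmetric matrix $A$ and a vector $b$. The graph is \emph{generically rigid in $\mathbb{R}^d$} if all motions are trivial when $p$ is generic.

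Let $r(G)$ be the rank of the linear system \eqref{eq:motion} for generic $p$. We use the following standard facts; see~\cite{GSS} and, for (R4), \cite{Whiteley}.
\begin{itemize}
\item[(R1)] The graph $G$ is generically rigid if and only if $r(G)=dn-\binom{d+1}{2}$.
\item[(R2)] If all motions are trivial for some $p$ whose image affinely spans $\mathbb{R}^d$, then $G$ is generically rigid.
\item[(R3)] Every motion of a clique placed at affinely independent points is trivial.
\item[(R4)] A graph is generically rigid in $\mathbb{R}^d$ if and only if adding a universal vertex makes it generically rigid in $\mathbb{R}^{d+1}$.
\end{itemize}

The next lemma plays the role of Lemma~\ref{lem:reduce}.

\begin{lemma}\label{lem:rigidreduce}
Let $G$ be a $5$-rooted graph that is generically rigid in $\mathbb{R}^4$. If $G$ is not $4$-light, then it has a rooted minor with fewer vertices that is generically rigid in $\mathbb{R}^4$.
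\end{lemma}
\begin{proof}
Let $Y$ be a reducible fragment, let $K$ be the clique on $\bd Y$, and let $n'=|V(G-Y)|$. Note that $n'\ge 5$, since $G-Y$ contains the roots. Fix a generic placement $p$ of $V(G)$.

We first show that $(G-Y)\cup K$ is generically rigid. Let $w$ be a motion of this graph. By (R3), we can subtract a trivial motion and assume that $w$ vanishes on $\bd Y$. Extending $w$ by zero on $Y$ then gives a motion of $G$, which must be trivial. Hence $w$ is trivial, and (R1) gives $r((G-Y)\cup K)=4n'-10$.

Deleting $Y$ removes exactly $4|Y|+\rho_4(Y)$ of the equations \eqref{eq:motion}. Consequently,
\[
r(G-Y)\ge 4(n'+|Y|)-10-4|Y|-\rho_4(Y)=4n'-10-\rho_4(Y).
\]
By extending a basis, we find a spanning subgraph $F$ of $K$ with at most $\rho_4(Y)$ edges such that $r((G-Y)\cup F)=4n'-10$. The graph $F$ satisfies \eqref{eq:redu}, and so $(G-Y)\cup F$ is a rooted minor of $G$ by Observation~\ref{obs:replace}.
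\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Suppose first that $d=4$, and regard the five given vertices as roots. By Lemma~\ref{lem:rigidreduce}, we can assume that $G$ is $4$-light. By (R1), it has at least $4|V(G)|-10$ edges, and thus $\rho_4(G)\ge |E(M_G)|$. Theorem~\ref{thm:D5}(i) gives the required minor.

For $d<4$, add $4-d$ universal vertices as further roots. By (R4), the case $d=4$ applies, and we discard the branch sets of the added roots.

Finally, let $d\ge 5$, and let $G$ be obtained from the octahedron $K_{2,2,2}$ by adding $d-3$ universal vertices. The octahedron is generically rigid in $\mathbb{R}^3$, so $G$ is generically rigid in $\mathbb{R}^d$ by (R4). Let the roots be the six vertices of the octahedron and $d-5$ of the other vertices. There are three disjoint pairs of non-adjacent roots. In a rooted $K_{d+1}$ minor, each of these pairs would need a non-root vertex in one of its two branch sets. However, $G$ has only two non-root vertices.
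\end{proof}

It remains to explain why Theorem~\ref{thm:rigid} contains Theorem~\ref{thm:main}. We use the known device of placing the parts of a partition at the vertices of a simplex; see for example~\cite{KLM}.

\begin{observation}
For $d\ge 1$, a graph that has a Kempe coloring with $d+1$ colors is generically rigid in $\mathbb{R}^d$.
\end{observation}
\begin{proof}
Place all vertices of color $i$ at $p_i$, where $p_1,\ldots,p_{d+1}$ are affinely independent, and let $w$ be a motion. The colors $i$ and $j$ induce a connected subgraph, so \eqref{eq:motion} shows that $\langle p_i-p_j,w(v)\rangle$ is the same for all vertices $v$ of these two colors.

Thus if $u$ and $v$ both have color $i$, then $w(u)-w(v)$ is orthogonal to $p_i-p_j$ for every $j$, and so $w(u)=w(v)$. It follows that $w$ is given by a motion of the clique placed at $p_1,\ldots,p_{d+1}$. It is trivial by (R3), and (R2) finishes the proof.
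\end{proof}

\begin{thebibliography}{99}
\bibitem{BHLN} M. Bonamy, M. Heinrich, C. Legrand-Duchesne, and J. Narboni. On a recolouring version of Hadwiger's conjecture. \emph{J. Combin. Theory Ser. B} 164 (2024).
\bibitem{Dvorak} Z. Dvo\v{r}\'ak. Extremal function for rooted $K_5$ minors. arXiv:2609.13818, 2026.
\bibitem{DNR} Z. Dvo\v{r}\'ak, S. Norin, and N. Rahman. Every graph with no $K_7^{=}$ minor is $6$-colorable. arXiv:2609.17760, 2026.
\bibitem{FW} R. Fabila-Monroy and D. R. Wood. Rooted $K_4$-minors. \emph{Electron. J. Combin.} 20 (2013), P64.
\bibitem{GSS} J. Graver, B. Servatius, and H. Servatius. \emph{Combinatorial Rigidity}. American Mathematical Society, 1993.
\bibitem{Holroyd} F. Holroyd. A strengthening of Hadwiger's conjecture. \emph{Bull. London Math. Soc.} 29 (1997).
\bibitem{Kriesell} M. Kriesell. Unique colorability and clique minors. \emph{J. Graph Theory} 85 (2017).
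\bibitem{KM} M. Kriesell and S. Mohr. Kempe chains and rooted minors. arXiv preprint, 2019.
\bibitem{KLM} M. Krivelevich, A. Lew, and P. Michaeli. Rigid partitions: from high connectivity to random graphs. arXiv preprint, 2023.
\bibitem{MS} A. Martinsson and R. Steiner. Strengthening Hadwiger's conjecture for $4$- and $5$-chromatic graphs. \emph{J. Combin. Theory Ser. B} 164 (2024).
\bibitem{Nevo} E. Nevo. On embeddability and stresses of graphs. \emph{Combinatorica} 27 (2007).
\bibitem{Whiteley} W. Whiteley. Cones, infinity and $1$-story buildings. \emph{Structural Topology} 8 (1983).
\end{thebibliography}

\end{document}
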